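\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\E{\mathbb E}
\def\P{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A spectral formula for small ball probabilities]{A spectral formula for small ball probabilities of Gaussian fields and stochastic fractional diffusion equations}
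\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the small ball probability $\P\{\sup|X|\le\e\}$ of a H\"older continuous stationary Gaussian field on the torus, with no other assumption on its spectral measure. We determine its logarithm by a deterministic spectral formula, up to an absolute constant and a power of $\log\log(1/\e)$ in the radius. This is a small ball counterpart of the Dudley--Fernique and Marcus--Pisier theorems. For fields on $\R^N$ with stationary increments, the formula gives both the power of $\e$ and the power of $\log(1/\e)$ in the small ball rate, without local nondeterminism. For stochastic fractional diffusion equations forced on a sparse set of modes, we find a logarithmic correction which depends on the arithmetic structure of that set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our starting point is the stochastic fractional diffusion equation (FDE)
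\begin{equation}\label{e:fde}
\partial^\beta u(t,x)=-(-\Delta)^{\alpha/2}u(t,x)+I_{0+}^\gamma\big[\dot W(t,x)\big],\qquad t>0,\ x\in\R^d,
\end{equation}
with zero initial data. Here $\alpha>0$, $\beta\in(0,2)$, $\gamma\in[0,1)$, $\partial^\beta$ is the Caputo derivative, $I^\gamma_{0+}$ is the Riemann--Liouville integral, and $\dot W$ is a stationary Gaussian noise. The small ball function of a random field $X$ on a compact set $I$ is
\[
\phi_X(\e)=-\log\P\Big\{\sup_{t\in I}|X(t)|\le\e\Big\}.
\]
For fractional noise and a range of parameters, Guo, Song, Wang and Xiao \cite{GSWX} showed that $\phi_u(\e)$ is of the order of a power of $\e$; see also Chen, Lee and Xia \cite{CLX}. In \cite{GSWX}, $u$ is compared with a field that has stationary increments, and strong local nondeterminism (SLND, see \cite{Xiao}) is read off from the spectral density of that field. This step requires the spectral measure to be evenly spread, and it is not available for general noise. One is left with the following problem: \emph{find $\phi_X$ from the spectral measure of $X$.}

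For the expected supremum, this problem is solved by the Dudley--Fernique theorem and its spectral form in Marcus and Pisier \cite{MP}. For small balls, spectral bounds and special classes are treated in \cite{AILZ,Weber}; see also the survey \cite{LS}. The standard general bounds, which pass through the $L^2$ norm, leave open a power of $\log(1/\e)$. Finding this power can be hard even for a single field. For the Brownian sheet it was found by Talagrand \cite{Tal94} for two parameters, and only recently by Bilyk, Neumayer and Ullrich \cite{BNU} and Wengiel \cite{Wengiel} for three or more. On the abstract side, Kuelbs and Li \cite{KL} and Li and Linde \cite{LL} related $\phi_X$ to the entropy of the Cameron--Martin ball. Mourtada \cite{Mourtada} characterized it, for all Gaussian processes and up to absolute constants, by the covering numbers and local widths of the \emph{convex hull} of the index set. These theorems leave those geometric quantities to be evaluated.

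In this paper we solve the problem up to powers of $\log\log(1/\e)$. Let $X$ be stationary on the torus $\T^N$, with spectral masses $F(k)$, $k\in\Z^N$. For $n\ge1$, let $\cW_n$ be the set of weights
\begin{equation}\label{e:W}
w(k)=\sum_l p_l\,|\hat\mu_l(k)|^2,\qquad p_l\ge0,\qquad \sum_l p_l\log\Big(e+\frac{\|\mu_l\|_2^2}{n}\Big)\le1,
\end{equation}
where $\mu_1,\mu_2,\dots$ are square integrable probability densities on $\T^N$. Put
\begin{equation}\label{e:Phi}
\Phi_F(\e)=\inf\bigg\{n\ge1:\ \sum_k\log\Big(1+\frac{nF(k)}{\e^2w(k)}\Big)\le n\ \text{ for some }w\in\cW_n\bigg\}.
\end{equation}
Theorem \ref{th:torus} states that if $F\ne0$ has a finite moment of some positive order, then for small $\e$
\begin{equation}\label{e:main}
C^{-1}\,\Phi_F\big(CL^{9/2}\e\big)\le\phi_X(\e)\le C\,\Phi_F\big(C^{-1}L^{-1/2}\e\big),\qquad L=\log\log(1/\e),
\end{equation}
where $C$ is an absolute constant. Theorem \ref{th:RN} deduces that, for fields on $\R^N$ with stationary increments, $\Phi$ gives both the power of $\e$ and the power of the logarithm. The spectral measure may be singular, lacunary or discrete. We do not claim that the exponent $9/2$ is optimal.

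The main point is the first inequality in \eqref{e:main}, where a weight must be constructed from the sole knowledge that a probability is not too small. We encode the small ball in a convex function $\Psi$ with a small Hessian at the origin. We then take a nearly minimal vector $y$ at which $\Psi$ is large, and observe a random translate of $y$ through Gaussian noise. If further observations bring almost no information, then $\Psi(y)$ splits into the contributions of much shorter vectors, contrary to minimality. So the translate can be located at a small cost, and the posterior densities give the weight.

Section \ref{se:functional} records some properties of $\Phi$. Section \ref{se:poly} proves the formula for random trigonometric polynomials, and Section \ref{se:fields} extends it to general fields. In Section \ref{se:fde} we return to \eqref{e:fde}. The known inequalities that we use are stated in Appendix \ref{se:app}.

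\smallskip
We close with some notation. The torus $\T^N=(\R/2\pi\Z)^N$ carries its Haar probability $m$, and $\hat y(k)=\int y(x)e^{-ik\cdot x}\ud m(x)$. We write $y^x=y(\cdot-x)$, and $|k|$ is the maximum norm of $k$. A \emph{kernel} is a probability density $\mu\in L^2(\T^N)$, and $\lambda_n(\mu)=\log(e+\|\mu\|_2^2/n)$. A \emph{spectrum} is an even summable function $F:\Z^N\to[0,\infty)$, and $X_F$ is the centered Gaussian field with $\E[X_F(x)X_F(x')]=\sum_kF(k)e^{ik\cdot(x-x')}$. Terms with $F(k)=0$ are omitted from all sums. The positive constants $c,C$ may change from line to line. They are absolute in Section \ref{se:poly}.

\section{The spectral functional}\label{se:functional}

It is convenient to work with radii. For $n\ge1$, define
\begin{align*}
r_n(F)&=\inf\big\{\e>0:\ \P\{\|X_F\|_\infty\le\e\}\ge e^{-n}\big\},\\
s_n(F)^2&=\inf\bigg\{\sum_k\frac{b(k)F(k)}{w(k)}:\ w\in\cW_n,\ \ b\text{ even},\ \ 0<b\le1,\ \ \sum_k\log\frac1{b(k)}\le n\bigg\}.
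\end{align*}
The sets $\cW_n$ are convex and increase with $n$, so $s_n$ is nonincreasing.

\begin{lemma}\label{le:basic}\hfill
\begin{enumerate}[(1)]
\item If $n>\Phi_F(\e)$, then $s_n(F)\le\e$. If $s_n(F)<\e$, then $\Phi_F(\sqrt2\,\e)\le2n$.
\item $s_n(\sum_iF_i)^2\ge\sum_is_n(F_i)^2$.
\item Let $R\ge1$ be an integer and $M=(8NR)^N$. There is $w\in\cW_1$ with $w(k)\ge1/(8\log M)$ for $|k|\le R$. There is also a grid of $M$ points on which every real trigonometric polynomial $y$ with frequencies $|k|\le R$ satisfies $\max|y|\ge\|y\|_\infty/2$.
\item There is $w_*\in\cW_1$ with $w_*(k)\ge c_N\log^{-3}(2+|k|)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $x=nF/(\e^2w)$. If $\sum\log(1+x)\le n$, take $b=1/(1+x)$ and use $x/(1+x)\le\log(1+x)$. For the converse, use $\log(1+x)\le\log(1/b)+bx$, and note that $x$ is unchanged when $n$ and $\e^2$ are both doubled.

(2) The quantity $s_n(F)^2$ is an infimum of linear functions of $F$.

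(3) The uniform kernel on $[-\pi/(8NR),\pi/(8NR)]^N$ has $\|\mu\|_2^2=M$ and $\hat\mu(k)\ge1/2$ for $|k|\le R$. For the regular grid with $8NR$ points on each axis, use Bernstein's inequality $\|\partial_iy\|_\infty\le R\|y\|_\infty$.

(4) Mix the weights of (3) for $R=2^j$ with coefficients $(1+j)^{-2}/2$, $j\ge0$.
\end{proof}

\section{Small ball probability for trigonometric polynomials}\label{se:poly}

In this section $R\ge1$ is a fixed integer, all spectra are supported in $\{|k|\le R\}$, and
\[
M=(8NR)^N,\qquad \Lambda=\log M,\qquad J=4+\log\Lambda .
\]
Let $\cT$ be the space of real trigonometric polynomials with these frequencies. It carries the inner product $\la\cdot,\cdot\ra$ and the norm $|\cdot|$ of $L^2(m)$, and $G$ denotes a standard Gaussian vector in $\cT$. If $\varphi\in\cT$ is defined by $\hat\varphi=\sqrt F$, we may take $X_F(x)=\la G,\varphi^x\ra$. The two bounds proved below are combined in Theorem \ref{th:poly}.

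\subsection{The lower bound for the probability}

We combine Maurey's random sampling method with \v Sid\'ak's inequality.

\begin{proposition}\label{prop:lower}
For all $n\ge1$, $r_{6n}(F)\le CJ^{1/2}s_n(F)$.
\end{proposition}

\begin{proof}
By scaling, it suffices to show that $s_n(F)<1$ implies $r_{6n}(F)\le CJ^{1/2}$. Choose $b$ and a finite sum $w=\sum p_l|\hat\mu_l|^2\in\cW_n$ with $\sum\log(1/b)\le n$ and $\sum bF/w\le1$. Comparing Gaussian densities, we get for every $a>0$
\begin{equation}\label{e:density}
\P\{\|X_F\|_\infty\le a\}\ge e^{-n/2}\,\P\{\|X_{bF}\|_\infty\le a\}.
\end{equation}
Let $\hat\varphi=\sqrt{bF}$, $\hat v_l=\overline{\hat\mu_l}\,\hat\varphi/w$ and $\lambda_l=\lambda_n(\mu_l)$. Then $\varphi=\sum p_l\,\mu_l*v_l$ and $\sum p_l|v_l|^2\le1$, so that $\sum p_l\lambda_l^{1/2}|v_l|\le1$. Normalizing the $v_l$, we obtain
\[
\varphi^x=\sum_lq_l\int\mu_l(z-x)\,u_l^z\ud m(z),\qquad q_l\ge0,\quad \sum_lq_l\le1,\quad |u_l|=\lambda_l^{-1/2}.
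\]

Put $D_l=\Lambda ne^{\lambda_l}\ge\Lambda\|\mu_l\|_2^2$. Let $\Pi$ be a Poisson process of pairs $(l,z)$ with intensity $\Lambda^2q_lD_l\ud m(z)$, and set
\[
c_x(l,z)=\frac{\mu_l(z-x)}{\Lambda^2D_l}\,\mathbf 1_{\{\mu_l(z-x)\le D_l\}}\le\Lambda^{-2}.
\]
The mean of $\sum_\Pi c_x$ is at most $1$. The mean of $\sum_\Pi c_xu_l^z$ is within $1/\Lambda$ of $\varphi^x$, because $\int_{\{\mu_l>D_l\}}\mu_l\ud m\le1/\Lambda$. Apply Lemma \ref{le:bernstein} to $\sum_\Pi c_x\cdot(u_l^z,1)\in\cT\oplus\R$ at each of the $M$ grid points $x$ of Lemma \ref{le:basic}(3). With probability at least $3/4$, for all these $x$,
\[
\varphi^x=\sum_\Pi c_x(l,z)\,u_l^z+\rho_x,\qquad \sum_\Pi c_x(l,z)\le C_0,\qquad|\rho_x|\le C_0\Lambda^{-1/2},
\]
where $C_0$ is absolute. For $a^2=2+6\log\Lambda$ we have $\E\sum_\Pi e^{-a^2\lambda_l/2}=n\sum q_l\Lambda^{3-3\lambda_l}\le n$. We can therefore fix a realization for which, in addition, $\sum_\Pi e^{-a^2\lambda_l/2}\le2n$.

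A standard normal variable lies in $[-t,t]$ with probability at least $\exp(-2e^{-t^2/2})$ when $t^2\ge2$. By Lemma \ref{le:gauss}(ii), with probability at least $e^{-4n-1}$ we have $|\la G,u_l^z\ra|\le a$ on $\Pi$ and $|\la G,\rho_x\ra|\le2C_0$ on the grid. In that case $\|X_{bF}\|_\infty\le2C_0(a+2)$. Now use \eqref{e:density}.
\end{proof}

\subsection{Translation invariant convex functions}

Put $\eta=1/100$.

\begin{definition}
A smooth function $f:\cT\to\R$ with Hessian $H$ is \emph{$n$-regular} if $f(-y)=f(y^x)=f(y)$ for all $y$ and $x$, and
\[
0\le H\le\mathrm{Id},\qquad \E H(G)\le\eta\,\mathrm{Id},\qquad \tr\E H(G)\le n.
\]
\end{definition}

Fix such an $f$, and define
\[
\Psi(y)=\E f(G+y)-\E f(G),\qquad q(y)=2\Psi(y)/|y|^2,\qquad q(0)=0.
\]
The function $\Psi$ is even, convex and translation invariant. We have $\nabla^2\Psi(y)=\E H(G+y)$, $|\nabla\Psi(y)|\le|y|$, and
\begin{equation}\label{e:taylor}
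q(y)=\int_0^12(1-b)\,\frac{\la y,\nabla^2\Psi(by)y\ra}{|y|^2}\ud b\in[0,1].
\end{equation}
The total variation distance between the laws of $G+y$ and $G$ is at most $|y|$. Hence
\begin{equation}\label{e:small}
q(y)\le2\eta\quad\text{if }|y|\le\eta.
\end{equation}

Our aim is to show that if $q(y)$ is large, then $|\mu*y|$ is large for a kernel $\mu$ with $\lambda_n(\mu)$ small. The first lemma is a weak version of this. Its proof is a matrix form of the second moment method, whose scalar form is used in \cite{BNU}.

\begin{lemma}\label{le:seed}
If $q(z)>1/8$, there is a kernel $\mu$ with $\|\mu\|_2^2\le400\,ne^{|z|^2}$ and $|\mu*z|\ge\eta/|z|$.
\end{lemma}

\begin{proof}
By \eqref{e:taylor}, some $v=bz$ with $0<b\le1$ satisfies $\la v,\nabla^2\Psi(v)v\ra\ge|v|^2/8$. Let $L_x=\exp(\la G,v^x\ra-|v|^2/2)$ and $A=\{x:\la v^x,v\ra>\eta\}$. Define the operators
\[
\Sigma=\int\frac{v^x\otimes v^x}{|v|^2}\ud m(x),\qquad B=\int(L_x-1)\frac{v^x\otimes v^x}{|v|^2}\ud m(x),\qquad P=\Big(\Sigma+\frac1n\mathrm{Id}\Big)^{1/2}.
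\]
Note that $\tr\Sigma=1$, and write $H=H(G)$. The Cameron--Martin formula and translation invariance give $\E\tr(HB)\ge1/8-\eta$. For the Hilbert--Schmidt norm, we have
\[
\E\|P^{1/2}HP^{1/2}\|_{HS}^2\le\E\tr(P^2H^2)\le\tr(P^2\,\E H)\le1+\eta
\]
and
\begin{align*}
\E\|P^{-1/2}BP^{-1/2}\|_{HS}^2&=\iint\big(e^{\la v^x,v^{x'}\ra}-1\big)\frac{\la v^x,P^{-1}v^{x'}\ra^2}{|v|^4}\ud m(x)\ud m(x')\\
&\le(e^\eta-1)\tr(\Sigma^2P^{-2})+ne^{|v|^2}m(A).
\end{align*}
Since $\tr(\Sigma^2P^{-2})\le1$, the Cauchy--Schwarz inequality yields
\[
ne^{|v|^2}m(A)\ge\frac{(1/8-\eta)^2}{1+\eta}-(e^\eta-1)>\frac1{400}.
\]
The kernel $\mu=\mathbf 1_A/m(A)$ has $\|\mu\|_2^2=1/m(A)$ and $\la\mu*z,z\ra\ge\eta$.
\end{proof}

The second lemma says that either $\nabla\Psi$ nearly commutes with averaging by $\mu$, or one Gaussian observation refines $\mu$ substantially. Decomposing a measure through Gaussian observations is the idea of stochastic localization; see \cite{Eldan}.

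\begin{lemma}\label{le:gap}
For every kernel $\mu$ and every $v\in\cT$, there is a random kernel $\mu'$ such that $\E\mu'=\mu$, $\E\|\mu'\|_2^2\le e^{4|v|^2}\|\mu\|_2^2$, and
\[
|\mu*\nabla\Psi(v)-\nabla\Psi(\mu*v)|^2\le\E|\mu'*v-\mu*v|^2 .
\]
\end{lemma}

\begin{proof}
Let $x$ have density $\mu$ and let $b$ be uniform on $[0,1]$, with $x,b,G$ independent. Put $\bar v=\E v^x=\mu*v$ and $Y=G+\bar v+b(v^x-\bar v)$. Let $\mu'$ be the conditional density of $x$ given $(b,Y)$. Since $\nabla\Psi(v^x)=(\nabla\Psi(v))^x$,
\begin{align*}
\mu*\nabla\Psi(v)-\nabla\Psi(\bar v)&=\E[\nabla\Psi(v^x)-\nabla\Psi(\bar v)]\\
&=\E[H(Y)(v^x-\bar v)]=\E[H(Y)(\mu'*v-\bar v)].
\end{align*}
As $\|H\|\le1$, the stated inequality follows.

Now fix $b$. Let $\pi_x$ be the density of $Y$ given $x$, and $\bar\pi=\int\pi_x\mu(x)\ud m(x)$. Then $\mu'(x)=\mu(x)\pi_x(Y)/\bar\pi(Y)$. By the convexity of $t\mapsto1/t$,
\[
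\E[\mu'(x)^2\mid b]=\mu(x)^2\int_{\cT}\frac{\pi_x^2}{\bar\pi}\le\mu(x)^2\sup_{x'}\int_{\cT}\frac{\pi_x^2}{\pi_{x'}}=\mu(x)^2\sup_{x'}e^{b^2|v^x-v^{x'}|^2}.
\]
Integrating in $x$ finishes the proof.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:core}
If $|y^*|\le e^J$ and $q(y^*)\ge1/2$, there is a kernel $\mu$ such that
\[
|\mu*y^*|^2\ge cJ^{-7}\lambda_n(\mu).
\]
\end{proposition}

\begin{proof}
{\em Step 1: a minimal vector.} Write $z\prec y$ if $|\hat z|\le|\hat y|$ pointwise, and put $\delta=1/(16J)$. Start from $y=y^*$. Whenever there is $z\prec y$ with $|z|\le|y|/2$ and $q(z)\ge q(y)-\delta$, replace $y$ by $z$. After $j\le4J$ replacements we have $q(y)\ge1/4$, and so $\eta<|y|\le2^{-j}e^J$ by \eqref{e:small}. This forces $j<4J-1$. Hence the procedure stops at a vector $y\prec y^*$ with $|y|>\eta$, $a:=q(y)\ge1/4$, and
\begin{equation}\label{e:minimal}
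2\Psi(z)\le(a-\delta)|z|^2\qquad\text{whenever }z\prec y\text{ and }|z|\le|y|/2.
\end{equation}
In the rest of the proof, frequencies range over the support of $\hat y$.

\smallskip
{\em Step 2: an extremal weight.} Let $h=c_0J^{-3}$, where the small absolute constant $c_0$ will be chosen in Step 4. Put
\[
\rho=1+|y|^2,\qquad\zeta=\frac{h^2}{8\rho},\qquad \ell(\mu)=\Big(1+\frac{\|\mu\|_2^2}n\Big)^\zeta .
\]
The vectors $t|\hat\mu|^2$, where $\mu$ is a kernel and $0\le t\le1/\ell(\mu)$, form a compact set. Indeed, they tend to $0$ when $\|\mu\|_2\to\infty$, and the sets of kernels $\{\|\mu\|_2\le C\}$ are weakly compact. Let $w$ maximize $\sum_k|\hat y(k)|^2\log w(k)$ over the convex hull of this set. Then $0<w\le1$, and $w$ is a finite sum
\[
w=\sum_lp_l|\hat\mu_l|^2,\qquad\sum_lp_l\,\ell(\mu_l)\le1.
\]
Write $|z|_w^2=\sum_k|\hat z(k)|^2/w(k)$. The first order condition at the maximum and the formula for $w$ give, respectively,
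\begin{equation}\label{e:optimal}
|\mu*y|_w^2\le\ell(\mu)|y|^2\ \text{ for every kernel }\mu,\qquad\sum_lp_l|\mu_l*y|_w^2=|y|^2.
\end{equation}

We claim that if $v\prec y$ and $\hat v$ is supported in $\{w\le t\}$, then
\begin{equation}\label{e:closed}
\sum_lp_l\,|\mu_l*\nabla\Psi(v)-\nabla\Psi(\mu_l*v)|^2\le th^2|y|^2 .
\end{equation}
Let $\mu_l'$ be the random kernel given by Lemma \ref{le:gap} for $\mu_l$ and $v$. Jensen's inequality gives $\E\ell(\mu_l')\le e^{4\zeta\rho}\ell(\mu_l)=e^{h^2/2}\ell(\mu_l)$. Since $\E\mu_l'=\mu_l$, it follows from \eqref{e:optimal} that
\begin{align*}
\E|(\mu_l'-\mu_l)*v|^2&\le t\,\E|(\mu_l'-\mu_l)*y|_w^2=t\big(\E|\mu_l'*y|_w^2-|\mu_l*y|_w^2\big)\\
&\le t\big(e^{h^2/2}\ell(\mu_l)|y|^2-|\mu_l*y|_w^2\big).
\end{align*}
Multiplying by $p_l$ and summing, we get at most $t(e^{h^2/2}-1)|y|^2$. This proves \eqref{e:closed}.

\smallskip
{\em Step 3: level sets of the weight.} Let $B(t)=\sum_{w(k)\le t}w(k)|\hat y(k)|^2$, so that $\int_0^\infty B(t)t^{-2}\ud t=|y|^2$. With $t_*=10^{-5}\rho^{-2}$, there is therefore $t_0\in[e^{-4/\delta}t_*,t_*]$ such that
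\begin{equation}\label{e:t0}
B(t_0)/t_0\le\delta|y|^2/4,\qquad\log(1/t_0)\le CJ.
\end{equation}
Let $t_i=t_0(1+h)^i$, and let $i_*\le CJ/h$ be the first index with $t_{i_*}\ge1$. Let $y_0$ be the part of $y$ with frequencies in $\{w\le t_0\}$. For $1\le i\le i_*$, let $y_i$ be the part with frequencies in $\{t_{i-1}<w\le t_i\}$. Put $y_{\le i}=y_0+\dots+y_i$.

If $q(y_0)>1/8$, Lemma \ref{le:seed} gives a kernel with $\ell(\mu)\le(401e^\rho)^\zeta\le2$ and
\[
|\mu*y|_w^2\ge|\mu*y_0|^2/t_0\ge\eta^2/(\rho t_*)=10\rho.
\]
This contradicts \eqref{e:optimal}. Since $a-\delta\ge1/8$, we conclude that
\begin{equation}\label{e:level0}
2\Psi(y_0)\le(a-\delta)|y_0|^2.
\end{equation}

We now add the other levels in increasing order. Let $i\ge1$ and $v=y_{\le i-1}+by_i$ with $0\le b\le1$. Let $wy_i$ be the polynomial with coefficients $w\hat y_i$. Then
\[
|t_iy_i-wy_i|\le ht_i|y_i|,\qquad\la wy_i,\nabla\Psi(v)\ra=\sum_lp_l\la\mu_l*y_i,\mu_l*\nabla\Psi(v)\ra,
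\]
and $\sum_lp_l|\mu_l*y_i|^2\le t_i|y_i|^2$. By the Cauchy--Schwarz inequality and \eqref{e:closed} with $t=t_i$,
\[
\la y_i,\nabla\Psi(v)\ra\le\frac1{t_i}\sum_lp_l\la\mu_l*y_i,\nabla\Psi(\mu_l*v)\ra+2h|y_i||y|.
\]
Put $A_i=\sum_lp_l\Psi(\mu_l*y_{\le i})\ge0$. Integration over $b$ gives
\[
\Psi(y_{\le i})-\Psi(y_{\le i-1})\le(A_i-A_{i-1})/t_i+2h|y_i||y|.
\]
Let $\omega_i=1/t_i-1/t_{i+1}$ for $i<i_*$, and $\omega_{i_*}=1/t_{i_*}$. Summing by parts, we obtain
\begin{equation}\label{e:split}
\Psi(y)\le\Psi(y_0)+\sum_{i=1}^{i_*}\omega_iA_i+2h\sqrt{i_*}\,|y|^2 .
\end{equation}
The same summation by parts, together with \eqref{e:t0}, gives
\begin{equation}\label{e:energy}
\sum_{i=1}^{i_*}\omega_iB(t_i)=\frac{B(t_0)}{t_1}+\sum_{i=1}^{i_*}\frac{B(t_i)-B(t_{i-1})}{t_i}\le\frac\delta4|y|^2+|y|^2-|y_0|^2 .
\end{equation}

\smallskip
{\em Step 4: conclusion.} Since $h\sqrt{i_*}\le C\sqrt{hJ}$, we can choose $c_0$ so that $4h\sqrt{i_*}\le\delta/4$. Put $\ell_*=4/(\delta t_0)$. Suppose that $|\mu_l*y|\le|y|/2$ for every $l$ with $\ell(\mu_l)\le\ell_*$. For these $l$, \eqref{e:minimal} applies to $\mu_l*y_{\le i}$. The other $p_l$ sum to at most $1/\ell_*$. As $\sum_lp_l|\mu_l*y_{\le i}|^2=B(t_i)$, we get
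\[
2A_i\le(a-\delta)B(t_i)+|y|^2/\ell_* .
\]
Insert this in \eqref{e:split}, and use \eqref{e:level0}, \eqref{e:energy} and $\sum_i\omega_i\le1/t_0$. This gives
\[
a|y|^2=2\Psi(y)\le(a-\delta+3\delta/4)|y|^2,
\]
which is impossible. Hence some $\mu=\mu_l$ satisfies $|\mu*y|>|y|/2$ and $\ell(\mu)\le\ell_*$. Since $|y|>\eta$ and $y\prec y^*$,
\[
\lambda_n(\mu)\le1+\zeta^{-1}\log\ell_*\le CJ^7\rho\le CJ^7|y|^2\le CJ^7|\mu*y^*|^2 .\qedhere
\]
\end{proof}

\subsection{The upper bound for the probability}

For a spectrum $F$, with $\hat\varphi=\sqrt F$, let
\[
K_F=\Big\{g\in\cT:\sup_x|\la g,\varphi^x\ra|\le1\Big\},\quad f_F(g)=-\log\P\{g+G\in3K_F\},\quad\cE(F)=\E f_F(G).
\]
Thus $\P\{G\in K_F\}=\P\{\|X_F\|_\infty\le1\}$, and $\cE(F)\ge0$ is the mean of a randomly centered small ball function, as in \cite{DL}. The next lemma makes $f_F$ regular by a variant of Bobkov's maximal Gaussian measure position \cite{Bobkov}.

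\begin{lemma}\label{le:position}
Assume that $\P\{G\in K_F\}\ge e^{-n}$. Then $\cE(F')\le\cE(F)\le5n$ for all spectra $F'\le F$. Moreover, there is a spectrum $F'\le F$, with the same support, such that $f_{F'}$ is $5n$-regular and
\begin{equation}\label{e:cost}
\sum_k\log\frac{F(k)}{F'(k)}\le\frac2\eta\big(\cE(F)-\cE(F')\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{le:gauss}(i), the hypothesis passes to every $F'\le F$. So the following estimates for $f=f_F$ hold for $f_{F'}$ as well. The function $f$ is smooth, even and translation invariant. Differentiation shows that
\begin{equation}\label{e:bary}
g-\nabla f(g)=\E[g+G\mid g+G\in3K_F]\in3K_F,
\end{equation}
and that $\mathrm{Id}-H(g)$ is the corresponding conditional covariance. With Lemma \ref{le:gauss}(v), this gives $0\le H\le\mathrm{Id}$.

If $g-v\in2K_F$, then $3K_F-g\supset K_F-v$. By Lemma \ref{le:gauss}(iii) and (iv),
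\[
f(g)\le n+\tfrac12\dist(g,2K_F)^2,\qquad\E f(2G)\le n+2\,\E\dist(G,K_F)^2\le5n .
\]
Gaussian integration by parts and convexity give
\[
\tr\E H(G)=\E\la G,\nabla f(G)\ra\le\E f(2G)-\E f(G).
\]
Hence $\cE(F)$ and $\tr\E H(G)$ are at most $5n$. By dominated convergence, $\cE$ is continuous on $\{F'\le F\}$.

Let $\cT_k$ be the subspace with frequencies $\pm k$, of dimension $d_k\in\{1,2\}$. The symmetric operator $\E H(G)$ commutes with translations, so it acts on $\cT_k$ as a scalar $e_k\ge0$. Let $F_t$ be $F$ with $F(\pm k)$ multiplied by $t$. This amounts to giving variance $t$ on $\cT_k$ to both Gaussian vectors in the definition of $\cE$. Writing $\nabla_k$ and $\Delta_k$ for the gradient and Laplacian along $\cT_k$, the heat equation gives
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=1}\cE(F_t)=\tfrac12\E\big[\Delta_kf-|\nabla_kf|^2\big](G)+\tfrac12\E\Delta_kf(G)\ge\tfrac12d_ke_k .
\]
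Here we used $\E\nabla f(G)=0$, the Poincar\'e inequality and $H^2\le H$, which together give $\E|\nabla_kf(G)|^2\le d_ke_k$. In particular, $\cE$ is monotone.

Finally, let $F'$ minimize $\cE(F')+\frac\eta2\sum_k\log(F/F')$ over the spectra $F'\le F$ with the same support. Then \eqref{e:cost} holds. Decreasing $F'(\pm k)$ cannot lower this functional, so the derivative bound at $F'$ gives $e_k\le\eta$. Outside the support, $e_k=0$.
\end{proof}

\begin{lemma}\label{le:capture}
Suppose that $f_F$ is $n$-regular, and let $\sigma^2=\sum_kF(k)>0$. Then $\sigma\le3000$. If $\sigma^2\ge1/\Lambda$, there are $w\in\cW_n$ and a symmetric set $\Gamma$ of frequencies such that
\[
\sum_{k\in\Gamma}\frac{F(k)}{w(k)}\le CJ^7,\qquad\sum_{k\notin\Gamma}F(k)\le0.9\,\sigma^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of even functions $\chi$ on $\{|k|\le R\}$ with $0\le\chi\le1$ and $\sum\chi F\ge0.9\,\sigma^2$. For $\chi\in\mathcal X$, define $y$ by $\hat y=30\sigma^{-2}\chi\sqrt F$. Then $|y|\le30/\sigma$ and $\la y,\varphi\ra\ge27$. Averaging \eqref{e:bary} gives $y-\nabla\Psi(y)\in3K_F$, so $\la\nabla\Psi(y),\varphi\ra\ge24$. Since $\Psi\ge0$ and $\nabla^2\Psi\le\mathrm{Id}$,
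\[
2\Psi(y)\ge|\nabla\Psi(y)|^2\ge(24/\sigma)^2\ge|y|^2/2 .
\]
Thus $q(y)\ge1/2$, and \eqref{e:small} gives $\sigma\le3000$.

If $\sigma^2\ge1/\Lambda$, then $|y|\le e^J$, and Proposition \ref{prop:core} provides a kernel $\mu$. The weight $w=|\hat\mu|^2/\lambda_n(\mu)\in\cW_n$ satisfies $\sum w\chi F\ge cJ^{-7}\sigma^4$. This sum is bilinear in $(w,\chi)$, the set $\cW_n$ is convex, and $\mathcal X$ is convex and compact. By the minimax theorem, a single $w\in\cW_n$ satisfies $\sum w\chi F\ge c_1J^{-7}\sigma^4$ for all $\chi\in\mathcal X$. Take $\Gamma=\{w\ge c_1J^{-7}\sigma^2\}$. The first bound is immediate. The second holds because the indicator of the complement of $\Gamma$ cannot belong to $\mathcal X$.
\end{proof}

We can now prove the main result of the section.

\begin{theorem}[Trigonometric polynomials]\label{th:poly}
There is an absolute constant $C$ such that, for every spectrum $F$ supported in $\{|k|\le R\}$ and every $n\ge1$,
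\[
s_{1000n}(F)\le CJ^{9/2}\,r_n(F),\qquad r_{6n}(F)\le CJ^{1/2}\,s_n(F),
\]
where $J=4+\log\big(N\log(8NR)\big)$.
\end{theorem}

\begin{proof}
The second inequality is Proposition \ref{prop:lower}. For the first, we may assume by scaling that $\P\{G\in K_F\}\ge e^{-n}$, and show that $s_{1000n}(F)^2\le CJ^9$.

Put $F_1=F$. Given $F_j\le F$, let $F_j'$ be provided by Lemma \ref{le:position}. If $\sum F_j'\ge1/\Lambda$, apply Lemma \ref{le:capture} to $F_j'$ to obtain $w_j\in\cW_{5n}$ and a subset $\Gamma_j$ of the support of $F_j'$. Then continue with $F_{j+1}=F_j'\mathbf 1_{\Gamma_j^c}$. If $\sum F_j'<1/\Lambda$, let $\Gamma_j$ be the support of $F_j'$, let $w_j$ be the weight of Lemma \ref{le:basic}(3), and stop. In both cases $\sum_{\Gamma_j}F_j'/w_j\le CJ^7$. Since $\sum F_j'\le3000^2\cdot0.9^{j-1}$, there are $j_*\le CJ$ rounds.

The sets $\Gamma_j$ partition the support of $F$. Put $b=F_j'/F$ on $\Gamma_j$, and $w=j_*^{-1}\sum_jw_j\in\cW_{5n}$. By \eqref{e:cost} and $\cE(F_{j+1})\le\cE(F_j')$,
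\[
\sum_k\log\frac1{b(k)}=\sum_j\sum_k\log\frac{F_j(k)}{F_j'(k)}\le\frac2\eta\,\cE(F)\le1000n .
\]
Moreover, $\sum_kbF/w\le j_*^2\,CJ^7\le CJ^9$.
\end{proof}

\begin{remark}[On the factor $J^{1/2}$]
This factor cannot be improved. Let $N=1$, let $n$ be a large integer, and let $F=1$ on $\{\pm4^j:1\le j\le n\}$ and $F=0$ elsewhere. Then $J\asymp\log n$. Sidon's inequality bounds $\|X_F\|_\infty$ below by $c\sum_{j\le n}|g_j|$, with independent standard normal $g_j$. So $r_{Kn}(F)\ge c_Kn$ for each fixed $K$. On the other hand, the Riesz product $\mu=\prod_j(1+2t\cos4^jx)$ with $t^2=(\log n)/(2n)$ has $\|\mu\|_2^2\le n$ and $\hat\mu(\pm4^j)=t$. Hence $s_n(F)\le Cn/\sqrt{\log n}$.
\end{remark}

\begin{remark}[Comparison with the Marcus--Pisier theorem]
In \cite{MP}, the expected supremum is characterized by writing $\varphi$ as a sum of convolutions of $L^2$ functions with functions of the Orlicz class $L(\log L)^{1/2}$. The weights \eqref{e:W} play this role at probability $e^{-n}$, where kernels with $\|\mu\|_2^2\le n$ have bounded cost. That theory also shows that expected suprema of independent stationary fields add at least in squares (cotype $2$). Theorem \ref{th:poly} and Lemma \ref{le:basic}(2) give the small ball analogue, for any number of summands:
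\[
\sum_ir_{6000n}(F_i)^2\le CJ^{10}\,r_n\Big(\sum_iF_i\Big)^2 .
\]
\end{remark}

\section{Small ball probability for general fields}\label{se:fields}

\subsection{Stationary fields on the torus}

\begin{theorem}[The spectral formula]\label{th:torus}
Let $F\ne0$ be a spectrum with $\sum_k|k|^\nu F(k)<\infty$ for some $\nu>0$. Let $X=X_F$ and $L=\log\log(1/\e)$. Then, for all sufficiently small $\e$,
\[
\frac1{2000}\,\Phi_F\big(CL^{9/2}\e\big)\le\phi_X(\e)\le7\,\Phi_F\big(C^{-1}L^{-1/2}\e\big),
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $R=\lceil\e^{-8/\nu}\rceil$, and let $F_R$ be the restriction of $F$ to $\{|k|\le R\}$. For small $\e$ we have $J\le2L$. By the grid in Lemma \ref{le:basic}(3), any part of $X$ with frequencies $|k|\asymp2^j$ has expected supremum $O(\sqrt j\,2^{-j\nu/2})$. Hence, for small $\e$,
\[
\E\|X_{F-F_R}\|_\infty\le\e/4,\qquad\sum_{|k|>R}F(k)/w_*(k)\le\e^2 .
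\]

Let $n=\phi_X(\e)\ge1$. By Lemma \ref{le:gauss}(i), $r_n(F_R)\le\e$. Averaging a weight for $F_R$ with $w_*$ and using Theorem \ref{th:poly}, we get
\[
s_{1000n}(F)^2\le2s_{1000n}(F_R)^2+2\e^2\le CL^9\e^2 .
\]
The first inequality follows from Lemma \ref{le:basic}(1).

Conversely, let $n>\Phi_F(C^{-1}L^{-1/2}\e)$ with $C$ large. Since $s_n(F_R)\le s_n(F)$, Lemma \ref{le:basic}(1) and Theorem \ref{th:poly} give $r_{6n}(F_R)<\e/2$. By independence and Markov's inequality, $\phi_X(\e)\le6n+\log2\le7n$.
\end{proof}

\subsection{Fields with stationary increments}

Let $X$ be a centered, mean square continuous Gaussian field on $\R^N$ with stationary increments and $X(0)=0$. It has the representation
\[
X(t)=\int_{\R^N}(e^{it\cdot\xi}-1)\,\cM(\mathrm d\xi)+t\cdot Y,
\]
where $\cM$ is a Hermitian Gaussian random measure and $Y$ is an independent Gaussian vector. The control measure $\Delta$ of $\cM$ is the spectral measure of $X$. Let $k(\xi)\in\Z^N$ be the lattice point nearest to $\xi$, with ties rounded toward zero. Set
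\begin{equation}\label{e:cells}
F(k)=\Delta\{\xi:k(\xi)=k\}\quad(k\ne0),\qquad F(0)=0 .
\end{equation}

\begin{theorem}[The power of the logarithm]\label{th:RN}
Assume that $\int_{|\xi|>1}|\xi|^\nu\Delta(\mathrm d\xi)<\infty$ for some $\nu>0$, and let $I$ be a compact box with nonempty interior. Then, for all $Q>0$ and $q\in\R$, as $\e\to0$,
\[
\phi_X(\e)=\e^{-Q}\big(\log\tfrac1\e\big)^{q+o(1)}\quad\Longleftrightarrow\quad\Phi_F(\e)=\e^{-Q}\big(\log\tfrac1\e\big)^{q+o(1)} .
\]
The same holds for a stationary field with spectral measure $\Delta$.
\end{theorem}

\begin{proof}
{\em Step 1.} With integrals over $\{k(\xi)\ne0\}$, define the stationary fields
\[
Z(t)=\int e^{it\cdot\xi}\cM(\mathrm d\xi),\qquad Z^\sharp(t)=\int e^{it\cdot k(\xi)}\cM(\mathrm d\xi).
\]
Thus $Z^\sharp=X_F$. In both cases of the theorem, $X-Z$ is a power series $\sum_a\zeta_at^a/a!$ over multi-indices $a$, whose Gaussian coefficients have bounded variances. Let $|a|$ be the order of $a$. Requiring $|\zeta_a|\le2^{|a|}\e$ for all $a$ and using Lemma \ref{le:gauss}(ii), we get $\phi_{X-Z}(\e)=O(\log^{N+1}(1/\e))$. The same lemma gives, for jointly Gaussian centered fields,
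\begin{equation}\label{e:subadd}
\phi_{X_1+X_2}(2\e)\le\phi_{X_1}(\e)+\phi_{X_2}(\e).
\end{equation}
So we may replace $X$ by $Z$. By stationarity and Lemma \ref{le:gauss}(ii), changing the box changes $\phi_Z$ by at most a constant factor. We take $I=[-\pi,\pi]^N$.

\smallskip
{\em Step 2.} Expanding $e^{it\cdot(\xi-k(\xi))}$, we have
\[
Z(t)=\sum_a\frac{t^a}{a!}Z_a(t),\qquad Z_a(t)=\int\big(i(\xi-k(\xi))\big)^ae^{it\cdot k(\xi)}\cM(\mathrm d\xi).
\]
Each $Z_a$ is a real stationary field whose spectral measure is at most that of $Z^\sharp$. Hence $\phi_{Z_a}\le\phi_{Z^\sharp}$ by Lemma \ref{le:gauss}(i). Requiring $\sup_I|Z_a|\le2^{|a|}\e$ for all $a$ gives
\begin{equation}\label{e:transfer}
\phi_1(e^{2\pi N}\e)\le\sum_{j\ge0}(1+j)^N\phi_2(2^j\e)
\end{equation}
for $(\phi_1,\phi_2)=(\phi_Z,\phi_{Z^\sharp})$. Exchanging the roles of $\xi$ and $k(\xi)$ gives \eqref{e:transfer} in the opposite order too.

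\smallskip
{\em Step 3.} Suppose that one of these two functions, say $\phi$, has the stated asymptotics, and call the other $\tilde\phi$. Both have Gaussian decay as $\e\to\infty$. So \eqref{e:transfer} gives $\tilde\phi(\e)\le\e^{-Q}(\log\frac1\e)^{q+o(1)}$. Now fix $\delta>0$, choose $j_0$ with $2^{j_0}\asymp(\log\frac1\e)^\delta$, and use \eqref{e:transfer} for $(\phi,\tilde\phi)$. The terms $j\ge j_0$ contribute at most $\e^{-Q}(\log\frac1\e)^{q-Q\delta+o(1)}$, which is negligible. Hence, for small $\e$,
\[
(1+j_0)^{N+1}\tilde\phi(\e)\ge\tfrac12\,\phi(e^{2\pi N}\e),
\]
and $\tilde\phi$ has the stated asymptotics. By Theorem \ref{th:torus}, $\phi_{Z^\sharp}$ has these asymptotics if and only if $\Phi_F$ does.
\end{proof}

\begin{remark}[Theorems \ref{th:torus} and \ref{th:RN} and earlier results]\hfill
\begin{enumerate}[(1)]
\item Every weight satisfies $w\le1$, and putting $w=1$ in \eqref{e:Phi} gives the usual bound through the $L^2$ norm. The weight of Lemma \ref{le:basic}(3) loses a factor $\sqrt{\log(1/\e)}$ in the radius. The theorems locate each field between these two extremes.
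\item Under SLND \cite{GSWX,Xiao}, and for the Brownian sheet \cite{BNU,Tal94,Wengiel}, the rate is known up to constants, which is more precise than our bounds. Those proofs use specific information on conditional variances or correlations. Here no such information is assumed.
\item The characterization in \cite{Mourtada} needs no stationarity and has no $\log\log$ loss, but it is expressed through the geometry of a convex hull. The functional \eqref{e:Phi} involves only the spectral masses and the Fourier coefficients of probability densities on the parameter space.
\end{enumerate}
\end{remark}

\section{Application to the stochastic FDE}\label{se:fde}

We now compute $\Phi$ for \eqref{e:fde} with $d=1$, $\gamma<1/2$, and a noise which is white in time and acts on a set $S$ of positive integer modes:
\[
\dot W(t,x)=\sum_{k\in S}\big(\dot B_k(t)\cos kx+\dot B_k'(t)\sin kx\big).
\]
Here $B_k,B_k'$ are independent two-sided Brownian motions. With the Mittag-Leffler function $E_{\beta,\beta+\gamma}$, put $g_k(t)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}(-k^\alpha t^\beta)$. The solution is
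\begin{equation}\label{e:u}
u(t,x)=\sum_{k\in S}\int_0^tg_k(t-r)\big(\cos kx\ud B_k(r)+\sin kx\ud B'_k(r)\big).
\end{equation}
Let $S_j=S\cap[2^j,2^{j+1})$. Assume that $\#S_j\asymp2^{jD}$ for large $j$, where $0<D<1$, and that
\[
\theta:=\alpha-\frac D2+\frac\alpha\beta\Big(\gamma-\frac12\Big)>0.\qquad\text{Put}\quad Q=\frac{D+\alpha/\beta}\theta .
\]
Let $\psi_j(x)=(\#S_j)^{-1}\sum_{k\in S_j}\cos kx$. We say that $S$ has \emph{type} $\kappa\in[0,1]$ if, for all large $j$,
\begin{enumerate}[(a)]
\item $m\{x:|\psi_j(x)|>1/j\}\le j^Ce^{-cj^\kappa}/\#S_j$;
\item there is $A_j\subset\T$ with $m(A_j)\ge e^{-Cj^\kappa}/\#S_j$ on which $\cos kx\ge1/2$ for all $k\in S_j$.
\end{enumerate}

\begin{lemma}
The perfect squares have $D=1/2$ and type $1$. For all $D\in(0,1)$ and $\kappa\in[0,1)$, there is a set of type $\kappa$.
\end{lemma}

\begin{proof}
For the squares, the divisor bound for sums of two squares gives $\int\psi_j^4\ud m\le(\#S_j)^{-2+o(1)}$, which implies (a). For (b), take $A_j=[-2^{-j-1},2^{-j-1}]$.

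For $\kappa<1$, let $P_j$ consist of the multiples of $q_j=\lceil2^{j(1-D)}e^{-j^\kappa}\rceil$ in $[2^j,2^{j+1})$. Form $S_j$ by keeping each element independently with probability $e^{-j^\kappa}$. Use Bernstein's inequality and a union bound over a grid. For large $j$, with positive probability, $\#S_j\asymp2^{jD}$ and $\psi_j$ is uniformly within $1/(2j)$ of the average of $\cos kx$ over $P_j$. This average exceeds $1/(2j)$ in modulus only on a set of measure $O(j/\#P_j)$, which gives (a). For (b), take $A_j=\{x:\dist(q_jx,2\pi\Z)\le q_j2^{-j-1}\}$.
\end{proof}

\begin{theorem}[Sparse forcing]\label{th:fde}
If $S$ has type $\kappa$ and $0<t_1<t_2$, then, as $\e\to0$,
\[
-\log\P\Big\{\sup_{t\in[t_1,t_2],\,x\in\T}|u(t,x)|\le\e\Big\}=\e^{-Q}\big(\log\tfrac1\e\big)^{\kappa Q/2+o(1)} .
\]
\end{theorem}

\begin{proof}
Following \cite{GSWX}, write $u=U-V$, where $U$ and $V$ are given by \eqref{e:u} with the integral taken over $(-\infty,t]$ and $(-\infty,0]$, respectively. By \cite[Section 2.1 and Appendix A]{GSWX}, the Fourier transform of $g_k\mathbf 1_{(0,\infty)}$ is $(i\tau)^{-\gamma}/((i\tau)^\beta+k^\alpha)$, and
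\begin{equation}\label{e:ML}
|g_k^{(p)}(t)|\le C_p\,t^{\gamma-1-p}k^{-\alpha},\qquad p=0,1,2,\dots
\end{equation}
So $U$ is stationary. Its spectral measure lies on the lines $\xi=\pm k$, $k\in S$, with density comparable to $|\tau|^{-2\gamma}/(|\tau|^{2\beta}+k^{2\alpha})$. Let $F$ be the spectrum on $\Z^2$ given by \eqref{e:cells}, and put $T_j=2^{j\alpha/\beta}$.

\smallskip
{\em Step 1: lower bound for $s_n$.} Let $\Gamma=\{(\tau,k)\in\Z^2:T_j\le|\tau|<2T_j,\ |k|\in S_j\}$ and $n=\#\Gamma\asymp2^{jQ\theta}$. On $\Gamma$ we have $F\asymp2^{-2j\theta}/n$. Let $\psi$ be the average of the characters in $\Gamma$. It is the product of $\psi_j(x)$ and a function of $t\in[-\pi,\pi]$ bounded by $\min\{1,C/(T_j|t|)\}$. By (a), $m\{|\psi|>1/j\}\le j^Ce^{-cj^\kappa}/n$. Hence every kernel $\mu$ on $\T^2$ satisfies
\begin{align*}
\frac1n\sum_\Gamma|\hat\mu|^2&=\iint\psi(z-z')\mu(z)\mu(z')\ud m(z)\ud m(z')\\
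&\le\min\Big\{1,\ \frac1j+j^Ce^{\lambda_n(\mu)-cj^\kappa}\Big\}\le Cj^{-\kappa}\lambda_n(\mu).
\end{align*}
So every $w\in\cW_n$ has average at most $Cj^{-\kappa}$ on $\Gamma$. Every admissible $b$ has geometric mean at least $1/e$ on $\Gamma$. The inequality of arithmetic and geometric means now gives $s_n(F)^2\ge c\,2^{-2j\theta}j^\kappa$.

\smallskip
{\em Step 2: upper bound for $s_n$.} For $0\le l\le i$, let $\Gamma_{i,l}$ consist of the $(\tau,k)$ with $|k|\in S_l$ and with $T_{i-1}<|\tau|\le T_i$ if $l<i$, or $|\tau|\le T_i$ if $l=i$. These sets partition the support of $F$, and
\[
\#\Gamma_{i,l}\le C2^{iQ\theta-D(i-l)},\qquad\sum_{\Gamma_{i,l}}F\le C2^{-2i\theta-D(i-l)} .
\]
In particular, the moment condition of Theorem \ref{th:RN} holds. Let $\mu_{i,l}$ be uniform on $[-1/T_i,1/T_i]\times A_l$, where $A_l$ is a short interval around $0$ for small $l$. Then $|\hat\mu_{i,l}|\ge1/4$ on $\Gamma_{i,l}$. For $n=C_12^{jQ\theta}$ with $C_1\ge1$, (b) gives $\lambda_n(\mu_{i,l})\le Cj^\kappa(1+|i-j|)$. Take
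\[
w=c\sum_{l\le i}\frac{|\hat\mu_{i,l}|^2}{j^\kappa(1+|i-j|)^3(1+i-l)^2}\in\cW_n,\qquad b=2^{-4\theta(j-i)_+}\ \text{ on }\Gamma_{i,l}.
\]
Then $\sum\log(1/b)\le n$ if $C_1$ is large, and $\sum bF/w\le C2^{-2j\theta}j^\kappa$.

By monotonicity, Steps 1 and 2 give $s_n(F)\asymp n^{-1/Q}(\log n)^{\kappa/2}$. Lemma \ref{le:basic}(1) and Theorem \ref{th:RN} now prove the assertion for $U$.

\smallskip
{\em Step 3: the remainder.} Since $\theta<\alpha-D/2$, we can choose $Q'$ with $D/(\alpha-D/2)<Q'<Q$. Let $F_0(k)=|k|^{-2\alpha}\mathbf 1_S(|k|)$. The weight $w_*$ shows that $\Phi_{F_0}(\e)\le\e^{-D/(\alpha-D/2)+o(1)}$. By Theorem \ref{th:torus}, $\phi_{X_{F_0}}(\e)\le C\e^{-Q'}$ for small $\e$, and hence for all $\e>0$.

Multiply $V$ by a smooth function of $t$ which equals $1$ on $[t_1,t_2]$ and has compact support in $(0,2t_2)$. Expand the product as $\sum_{l\ge1}V_l(x)\sin(\pi lt/(2t_2))$. By \eqref{e:ML} and integration by parts, each $V_l$ is stationary on $\T$, with spectrum at most $C_pl^{-2p}F_0$ for every $p$. Require $\|V_l\|_\infty\le\e/(2l^2)$ for all $l$. For large $p$, Lemma \ref{le:gauss}(i) and (ii) give
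\[
\phi_V(\e)\le C\sum_{l\ge1}(l^{p-2}\e)^{-Q'}\le C\e^{-Q'}.
\]
By \eqref{e:subadd}, $\phi_u$ has the same asymptotics as $\phi_U$.
\end{proof}

\begin{remark}[Theorem \ref{th:fde} and the case of fractional noise]
In \cite{GSWX} the small ball rate is a pure power. Formally setting $D=1$ in $Q$ recovers the exponent found there for space-time white noise. Theorem \ref{th:fde} shows that for other noises the counting function of the forced modes does not determine the rate. For $D=1/2$ and a fixed operator, every logarithmic exponent in $[0,Q/2]$ occurs, and the squares give the largest one.
\end{remark}

\begin{appendix}
\section{Some standard inequalities}\label{se:app}

Part (ii) below is the Gaussian correlation inequality \cite{Royen}; for slabs it is \v Sid\'ak's inequality. Part (iv) is Talagrand's transport inequality \cite{Tal96}, applied to the law of $G$ conditioned on $K$. The other parts are classical; see \cite{Bogachev,LS}.

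\begin{lemma}\label{le:gauss}
Let $K,K_1,K_2,\dots$ be closed symmetric convex sets. In (i) and (ii), $X$ and $X'$ are independent centered Gaussian vectors in a separable Banach space. In (iii)--(vi), $G$ is a standard Gaussian vector in a Euclidean space, and $K$ has nonempty interior.
\begin{enumerate}[(i)]
\item (Anderson) $\P\{X+X'\in K\}\le\P\{X\in K\}$.
\item $\P\{X\in\bigcap_iK_i\}\ge\prod_i\P\{X\in K_i\}$.
\item $\P\{G+v\in K\}\ge e^{-|v|^2/2}\,\P\{G\in K\}$ for every $v$.
\item $\E\dist(G,K)^2\le-2\log\P\{G\in K\}$.
\item (Pr\'ekopa) The function $g\mapsto-\log\P\{g+G\in K\}$ is convex.
\item (Poincar\'e) $\operatorname{Var}h(G)\le\E|\nabla h(G)|^2$ for Lipschitz $h$.
\end{enumerate}
\end{lemma}

The last lemma is Bernstein's inequality in Hilbert space \cite{Pinelis}. It applies to Poisson sums because they are limits of sums of independent vectors.

\begin{lemma}\label{le:bernstein}
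Let $\Pi$ be a Poisson process with finite intensity $\pi$. Let $h$ take values in a Euclidean space, with $|h|\le b$ and $\int|h|^2\ud\pi\le v$. Then, for $t>0$,
\[
\P\bigg\{\Big|\sum_\Pi h-\int h\ud\pi\Big|\ge t\bigg\}\le2\exp\Big(-\frac{t^2}{2v+2bt}\Big).
\]
\end{lemma}
\end{appendix}

\begin{thebibliography}{99}

\bibitem{AILZ} F. Aurzada, I. A. Ibragimov, M. A. Lifshits, and J. H. van Zanten. Small deviations of smooth stationary Gaussian processes. arXiv:0803.4238, 2008.

\bibitem{BNU} D. Bilyk, S. Neumayer, and T. Ullrich. The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$. arXiv:2611.09495, 2026.

\bibitem{Bobkov} S. G. Bobkov. On Milman's ellipsoids and $M$-position of convex bodies. {\em Contemp. Math.}, 545:23--33, 2011.

\bibitem{Bogachev} V. I. Bogachev. {\em Gaussian measures}. Amer. Math. Soc., Providence, 1998.

\bibitem{CLX} L. Chen, C. Y. Lee, and P. Xia. Strong local nondeterminism for stochastic time-fractional slow and fast diffusion equations. arXiv:2602.05317, 2026.

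\bibitem{DL} S. Dereich and M. A. Lifshits. Probabilities of randomly centered small balls and quantization in Banach spaces. {\em Ann. Probab.}, 33:1397--1421, 2005.

\bibitem{Eldan} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. {\em Probab. Theory Related Fields}, 176:737--755, 2020.

\bibitem{GSWX} Y. Guo, J. Song, R. Wang, and Y. Xiao. Sample path properties and small ball probabilities for stochastic fractional diffusion equations. arXiv:2411.12192, 2024.

\bibitem{KL} J. Kuelbs and W. V. Li. Metric entropy and the small ball problem for Gaussian measures. {\em J. Funct. Anal.}, 116:133--157, 1993.

\bibitem{LL} W. V. Li and W. Linde. Approximation, metric entropy and small ball estimates for Gaussian measures. {\em Ann. Probab.}, 27:1556--1578, 1999.

\bibitem{LS} W. V. Li and Q.-M. Shao. Gaussian processes: inequalities, small ball probabilities and applications. In {\em Handbook of Statist.}, volume 19, pages 533--597. North-Holland, 2001.

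\bibitem{MP} M. B. Marcus and G. Pisier. {\em Random Fourier series with applications to harmonic analysis}. Ann. of Math. Stud. 101, Princeton University Press, 1981.

\bibitem{Mourtada} J. Mourtada. Quantitative characterization of Gaussian small ball probabilities. arXiv:2611.17071, 2026.

\bibitem{Pinelis} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. {\em Ann. Probab.}, 22:1679--1706, 1994.

\bibitem{Royen} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. {\em Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem{Tal94} M. Talagrand. The small ball problem for the Brownian sheet. {\em Ann. Probab.}, 22:1331--1354, 1994.

\bibitem{Tal96} M. Talagrand. Transportation cost for Gaussian and other product measures. {\em Geom. Funct. Anal.}, 6:587--600, 1996.

\bibitem{Weber} M. J. G. Weber. On small deviations of stationary Gaussian processes and related analytic inequalities. arXiv:1104.2786, 2011.

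\bibitem{Wengiel} N. Wengiel. Resolving Tusn\'ady's problem. arXiv:2611.06998, 2026.

\bibitem{Xiao} Y. Xiao. Sample path properties of anisotropic Gaussian random fields. In {\em A minicourse on stochastic partial differential equations}, Lecture Notes in Math. 1962, pages 145--212. Springer, 2009.

\end{thebibliography}

\end{document}
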